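\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\mbbr}{\mathbb{R}}
\newcommand{\mbbh}{\mathbb{H}}
\newcommand{\mbby}{\mathbb{Y}}
\newcommand{\mci}{\mathcal{I}}
\newcommand{\mcj}{\mathcal{J}}
\newcommand{\mcx}{\mathcal{X}}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\Sig}{\Sigma}
\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\cil}{\xrightarrow{\mathcal{L}}}
\newcommand{\cip}{\xrightarrow{p}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A short proof for SDE with mixed effects]{A short proof of asymptotic normality in quasi-likelihood inference for SDE with mixed effects}
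\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{High-frequency data, Markov semigroup, profile quasi-likelihood, random effects.}

\begin{document}

\begin{abstract}
We revisit the stepwise estimator of Delattre and Masuda for $N$ independent diffusions with fixed and random effects, each sampled with $n$ steps on a fixed interval. We give a short proof of their main theorem, the joint asymptotic normality of the estimated diffusion parameters at the rates $\sqrt{nN}$ and $\sqrt N$. The mean and the variance of the profile score both come from one lemma, which rests on the Markov property and Taylor's formula. Stable convergence, martingale representation and Sobolev embedding are not needed, and the sampling condition reduces to $N\to\infty$ and $N/n\to0$. The same tools give their theorem on the drift parameters, with a corrected covariance matrix and without the eigenvalue condition.
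\end{abstract}

\maketitle

\section{Introduction}

Stochastic differential equations (SDE) with mixed effects describe populations whose members follow the same dynamics with individual random parameters. Their asymptotic theory was developed by Delattre, Genon-Catalot, Samson and Lar\'edo, for random effects in the drift \cite{DGS13}, in the diffusion coefficient \cite{DGS15}, and in combination with fixed effects or with each other \cite{DGL18a,DGL18b}; see the survey \cite{Del21}. Delattre and Masuda \cite{DM} went further by letting the diffusion coefficient contain both a random time scale $\tau_i$ and a nonlinear fixed effect $\eta$. They profile out $\tau_i$, as Eguchi and Masuda \cite{EM19} had done for a single ergodic path. Their main theorem states that $\eta$ is then estimated at the rate $\sqrt{nN}$, and the law of $\tau_i$ as accurately as if the $\tau_i$ were observed.

The difficulty is that the profile score is not a martingale. For one individual, its leading term is proportional to
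\[
\sum_{j=1}^n\Big(g(Y_{j-1})-\frac1n\sum_{k=1}^n g(Y_{k-1})\Big)(Z_j^2-1),
\]
where $Z_j$ is the $j$th standardized increment, and the inner average depends on the future of the path. In \cite{DM}, which contains the only proof known to us, the mean of this sum is treated by two successive martingale representations. Its variance is treated by a stable central limit theorem and uniform integrability.

We compute both moments directly. By the Markov property, a factor that depends on the future can be replaced by a smooth function of $Y_j$. Such a function is almost uncorrelated with $Z_j^2-1$, because $z^2-1$ is orthogonal to $1$ and $z$ under the standard normal law. Two more observations shorten the remaining work. First, the normalized profile contrast is built from weighted averages of bounded functions, so it has deterministic bounds, and so do its derivatives. Second, the squared errors of the $N$ estimated log-time scales have a sum that tends to zero, so the Cauchy--Schwarz inequality disposes of the plug-in errors.

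The model is specified in Section \ref{sec:setup}. Section \ref{sec:main} states the theorems and relates the argument to earlier work, and Section \ref{sec:disc} comments on its scope. All proofs are in Appendix \ref{sec:proofs}, and they use no result from \cite{DM}.

\section{Setup and assumptions}\label{sec:setup}

\subsection{The dynamics}

Fix $T>0$. For $i\ge1$, the real-valued process $Y_i$ solves
\begin{equation}\label{sde}
dY_i(t)=\tau_i\,\vp_i\cdot a(Y_i(t))\,dt+\sqrt{\tau_i}\,c(Y_i(t);\eta)\,dw_i(t),\qquad t\in[0,T],
\end{equation}
with the following components.
\begin{itemize}
\item The functions $a=(a_f,a_r):\mbbr\to\mbbr^{p_\vp}$ and $c$ are known, and $\vp_i=(\vp_f,\vp_{r,i})$ with $\vp_f$ non-random.
\item The quadruples $(\tau_i,\vp_{r,i},Y_i(0),w_i)$ are i.i.d.\ with independent entries, and $w_i$ is a standard Wiener process.
\item The variable $\tau_i$ has density $f(\cdot;\theta_\tau)$ on $(0,\infty)$, and $\vp_{r,i}\sim N(0,\Sig_r)$. Thus $\vp_i\sim N(\mu,\Sig)$ with $\mu=(\vp_f,0)$ and $\Sig=\diag(O,\Sig_r)$.
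\end{itemize}
The parameters $\eta$, $\theta_\tau$ and $\vt_2=(\vp_f,\Sig_r)$ range over bounded convex domains $\Theta_\eta$, $\Theta_\tau$ and $\Theta_2$, which contain the true values $\eta_0$, $\theta_{\tau,0}$ and $\vt_{2,0}$. The matrix $\Sig_r$ is identified with its lower triangle and is positive definite throughout $\overline{\Theta}_2$. Functions of the parameters are extended to the closures by continuity, and maxima are taken over the closures. The data are $Y_{ij}:=Y_i(t_j)$ for $i\le N$ and $0\le j\le n$, where $t_j=jh$ and $h=T/n$.

\subsection{Basic notation}

\begin{itemize}
\item The letter $C$ stands for non-random constants that do not depend on $n$, $N$ or any time index. We write $A^{\otimes2}=AA^\top$ and $\D_jY_i=Y_{ij}-Y_{i,j-1}$.
\item We put $S_\eta=c^2(\cdot;\eta)$, $g_\eta=\p_\eta\log S_\eta$ and $g=g_{\eta_0}$.
\item The averages of a function $\psi$ along the $i$th path are
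\[
\av{\psi}_{i,n}=\frac1n\sum_{j=1}^n\psi(Y_{i,j-1}),\qquad
\av{\psi}_{i,\infty}=\frac1T\int_0^T\psi(Y_i(t))\,dt .
\]
\end{itemize}

\subsection{Assumptions}

Limits are taken as $n\to\infty$, with $N=N_n$ satisfying
\begin{equation}\label{design}
N\to\infty,\qquad N/n\to0 .
\end{equation}

\begin{ass}[Coefficients]\label{A:coef}
The derivatives $\p_y^ka$ and $\p_\eta^l\p_y^kc$ are bounded for $0\le k\le2$ and $0\le l\le3$, and $\inf_{y,\eta}c(y;\eta)>0$.
\end{ass}

\begin{ass}[Identifiability]\label{A:id}
For every $\eta\in\overline{\Theta}_\eta\setminus\{\eta_0\}$, the function $t\mapsto(S_\eta/S_{\eta_0})(Y_1(t))$ is a.s.\ non-constant on $[0,T]$.
\end{ass}

\begin{ass}[Law of the time scale]\label{A:tau}
For $0\le k\le3$, $l\in\{0,1\}$, $\tau>0$ and $K\in\mbbr$,
\[
\sup_{\theta_\tau}\big|\p_{\theta_\tau}^k\p_\tau^l\log f(\tau;\theta_\tau)\big|\le C(1+\tau^C+\tau^{-C}),
\qquad
\sup_{\theta_\tau}\int_0^\infty t^Kf(t;\theta_\tau)\,dt<\infty .
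\]
No $\theta_\tau\in\overline{\Theta}_\tau\setminus\{\theta_{\tau,0}\}$ gives the same law as $\theta_{\tau,0}$.
\end{ass}

These conditions are taken from \cite[Assumptions 2.1, 2.2(1) and 2.4]{DM}. That paper also requires all moments of $Y_1(0)$, and $C^{-1}n^{\mathsf a'}\le N\le Cn^{\mathsf a''}$ for some $0<\mathsf a'\le\mathsf a''<1$. We need neither.

\section{Profile and marginal quasi-likelihood inference}\label{sec:main}

\subsection{Diffusion parameter: the profile estimator}

Following \cite{DM}, define
\[
\wh\tau_i(\eta)=\frac1n\sum_{j=1}^n\frac{(\D_jY_i)^2}{h\,S_\eta(Y_{i,j-1})},
\qquad
\mbbh_{11}(\eta)=-\frac n2\sum_{i=1}^N\big\{\av{\log S_\eta}_{i,n}+\log\wh\tau_i(\eta)\big\}.
\]
Let $\wh\eta$ maximize $\mbbh_{11}$, put $\wh\tau_i=\wh\tau_i(\wh\eta)$, and let $\wh\theta_\tau$ maximize $\sum_i\log f(\wh\tau_i;\theta_\tau)$. The two information matrices are
\[
Q_{11,0}=\frac12E\big[\av{g^{\otimes2}}_{1,\infty}-\av{g}_{1,\infty}^{\otimes2}\big],
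\qquad
\mci_{12}=E\big[\{\p_{\theta_\tau}\log f(\tau_1;\theta_{\tau,0})\}^{\otimes2}\big].
\]
We take them to be invertible, as the statement of \cite[Theorem 3.2]{DM} presupposes. Here is that theorem, under the weaker sampling condition \eqref{design}.

\begin{thm}\label{thm:diff}
Under \eqref{design} and Assumptions \ref{A:coef}--\ref{A:tau},
\[
\big(\sqrt{nN}(\wh\eta-\eta_0),\ \sqrt N(\wh\theta_\tau-\theta_{\tau,0})\big)
\cil N\big(0,\diag(Q_{11,0}^{-1},\mci_{12}^{-1})\big).
\]
In addition,
\begin{align*}
\wh Q_{11}&:=\frac1{2N}\sum_{i=1}^N\big\{\av{g_{\wh\eta}^{\otimes2}}_{i,n}-\av{g_{\wh\eta}}_{i,n}^{\otimes2}\big\}\cip Q_{11,0},\\
\wh\mci_{12}&:=\frac1N\sum_{i=1}^N\{\p_{\theta_\tau}\log f(\wh\tau_i;\wh\theta_\tau)\}^{\otimes2}\cip\mci_{12}.
\end{align*}
\end{thm}

Section \ref{sec:pf.diff} contains the proof.

\begin{rem}
In \cite{DM}, invertibility of $Q_{11,0}$ is inferred from the assumption that no coordinate of $g(Y_1(\cdot))$ is constant. This suffices for scalar $\eta$, but in general invertibility has to be assumed. For example, $\log S_\eta(y)=(\eta_1+\eta_2)\sin y+(\eta_1-\eta_2)^3\cos y$ with $\eta_0=0$ is identifiable and has $g=(\sin,\sin)$.
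\end{rem}

\subsection{Drift parameter: the marginal estimator}

The second stage uses the statistics on the left below, which approximate the variables on the right:
\begin{align*}
\wh M_i&=T\wh\tau_i\av{a^{\otimes2}/S_{\wh\eta}}_{i,n},&
M_i&=T\tau_i\av{a^{\otimes2}/S_{\eta_0}}_{i,\infty},\\
\wh v_i&=\sum_{j=1}^n(a/S_{\wh\eta})(Y_{i,j-1})\,\D_jY_i,&
v_i&=\int_0^T(a/S_{\eta_0})(Y_i(t))\,dY_i(t).
\end{align*}
For a non-negative definite matrix $M$, let
\begin{equation}\label{rho2}
\rho_2(M,v;\vt_2)=\log\int\exp\Big(x\cdot v-\frac12x^\top Mx\Big)\,N(\mu,\Sig)(dx),
\end{equation}
and let $\wh\vt_2$ maximize $\sum_i\rho_2(\wh M_i,\wh v_i;\vt_2)$. Write $\phi(\cdot;m,V)$ for the $N(m,V)$ density. If $M$ is invertible, convolution of normal laws gives
\[
\rho_2(M,v;\vt_2)=\log\phi(M^{-1}v;\mu,M^{-1}+\Sig)-\log\phi(M^{-1}v;0,M^{-1}).
\]
The first term is the contrast of \cite{DM} and the second is free of $\vt_2$. Hence $\wh\vt_2$ is their estimator whenever the latter is defined.

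\begin{ass}[Identifiability of the drift]\label{A:drift}
For every $\vt_2\in\overline{\Theta}_2\setminus\{\vt_{2,0}\}$, we have $E[\rho_2(M_1,v_1;\vt_2)]<E[\rho_2(M_1,v_1;\vt_{2,0})]$.
\end{ass}

This is implied by \cite[Assumption 3.5(2)]{DM}.

\begin{thm}\label{thm:drift}
Add Assumption \ref{A:drift} to the hypotheses of Theorem \ref{thm:diff}, and let $\mcj:=E[\{\p_{\vt_2}\rho_2(M_1,v_1;\vt_{2,0})\}^{\otimes2}]$ be invertible. Then
\[
\sqrt N(\wh\vt_2-\vt_{2,0})\cil N(0,\mcj^{-1}).
\]
\end{thm}

\begin{rem}
Theorem \ref{thm:drift} differs from \cite[Theorem 3.6]{DM} in two further respects.
\begin{enumerate}
\item We do not assume $\max_{i\le N}\{\lambda_{\min}(M_i)^{-1}+\lambda_{\min}(\wh M_i)^{-1}\}=O_p(1)$. This condition in fact fails under Assumptions \ref{A:coef} and \ref{A:tau}, since $\lambda_{\min}(M_i)\le C\tau_i$ and $f>0$ on $(0,\infty)$.
\item With $B=(M^{-1}+\Sig)^{-1}$ and $A=B(M^{-1}v-\mu)$, the score is given by
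\[
d\rho_2=A\cdot d\mu+\tfrac12\,\mathrm{tr}\{(A^{\otimes2}-B)\,d\Sig\}.
\]
The matrix printed in \cite{DM} is also built from $A$ and $B$. However, it carries extra factors $\tau_1^{-1}$, and its order $p_\vp+p_\vp(p_\vp+1)/2$ exceeds the dimension of $\vt_2$. It should be read as $\mcj$.
\end{enumerate}
\end{rem}

\subsection{Connections to earlier arguments}

We keep the outline of \cite{DM}: Jensen's inequality identifies $\eta_0$, the later contrasts are compared with i.i.d.\ likelihoods, and Lyapunov's theorem is applied across individuals. The technical steps change as follows.
\begin{itemize}
\item Lemma \ref{lem:key} replaces the two martingale representations and the two uses of the stable limit theorem \cite[Theorem IX.7.28]{JS03}.
\item The weighted-average formula \eqref{ell} replaces the Sobolev estimates and the truncation sequence in the consistency proof.
\item The score has the exact form \eqref{score}. Its single remainder takes one line, in place of three separately expanded remainders.
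\item One plug-in lemma, Lemma \ref{lem:plug}, serves both $\wh\theta_\tau$ and $\wh\vt_2$.
\end{itemize}
The representation argument in \cite{DM} also needs a moment bound on its second integrand, which is not derived there. Differentiating the flow and applying Gronwall's lemma gives a bound exponential in $\tau_i$, and this is not integrable for log-normal $\tau_i$. Lemma \ref{lem:semi} provides the polynomial bound that our argument needs at the corresponding point.

Several ingredients are classical. One-step moment estimates such as \eqref{onestep} are standard in volatility estimation \cite{GJ93}. Passing to the semigroup and expanding over one step is the device of weak error analysis for the Euler scheme \cite{TT90}, and the interpolation in Lemma \ref{lem:semi} is Landau's \cite{Lan14}. Inserting estimated time scales into their likelihood goes back to \cite{DGS15}, and the likelihood \eqref{rho2} to \cite{DGS13}. The bias caused by centering within a path is analogous to that in dynamic panels \cite{Nic81}. Yoshida \cite{Yos21} obtains much finer expansions of variations with anticipative weights by Malliavin calculus, under moment conditions on their Malliavin derivatives.

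\section{Discussion}\label{sec:disc}

The condition $N/n\to0$ has two roles. It removes the bias of the normalized score, which is $O(\sqrt{N/n})$, and it removes the total squared plug-in error, which is $O_p(N/n)$. Our proof uses the Markov property, and Lemma \ref{lem:semi} uses that the state is one-dimensional. Both are part of the model \eqref{sde}. The extensions to vector-valued paths and to general adapted drifts, suggested in remarks of \cite{DM}, are not addressed here.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Generic notation}

The index $i$ is omitted when only one individual is involved.
\begin{itemize}
\item $E^j$ is the conditional expectation given $\tau$, $\vp$, $Y(0)$ and $(w(s))_{s\le t_j}$.
\item $R$ stands for a variable of the form $C(\tau+\tau^{-1}+|\vp|)^C$, with $C$ changing from line to line. It is known at time $0$ and has all moments.
\item For $u\in C^1(\mbbr)$, let $\|u\|=\sup|u|+\sup|u'|+\mathrm{Lip}(u')$. Then $\|u_1u_2\|\le C\|u_1\|\|u_2\|$.
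\item We put $b=\tau\vp\cdot a$ and $\sig=\sqrt\tau\,c(\cdot;\eta_0)$. By Assumption \ref{A:coef}, $\|b\|+\|\sig\|+\sup\sig^{-1}\le R$ and $\|g\|\le C$. Given $(\tau,\vp)$, the process $Y$ is Markov with generator $Lu=\frac12\sig^2u''+bu'$. Its semigroup is denoted by $P_t$.
\item Finally,
\[
Z_j=\frac{\D_jY}{\sqrt h\,\sig(Y_{j-1})},\qquad \ve_j=Z_j^2-1,\qquad G_k(\psi)=\sum_{j=1}^k\psi(Y_{j-1})\ve_j .
\]
\end{itemize}

\subsection{Proof of Theorem \ref{thm:diff}}\label{sec:pf.diff}

\subsubsection{Moments of the profile score}

\begin{lem}\label{lem:semi}
For all $t\ge0$, we have $\|P_tu\|\le R\|u\|$.
\end{lem}

\begin{proof}
Fix $(\tau,\vp)$, let $\|u\|\le1$, and put $u_t=P_tu$. Suppose first that $u,b,\sig$ are of class $C^2$. We use Kolmogorov's backward equation \cite[Chapter 5, Sections 5--6]{Fri75}: if $u,b,\sig$ are bounded with two bounded continuous derivatives, then $u_t\in C^2$ and $\p_tu_t=Lu_t$. It\^o's formula gives $\p_tu_t=P_tLu$, so $|Lu_t|\le\sup|Lu|\le R$. Solving for $u_t''$, we get
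\[
|u_t''|\le\kappa(1+|u_t'|)\qquad\text{for some } 1\le\kappa\le R .
\]
Let $J$ be a closed interval of length $1/(2\kappa)$. Since $|u_t|\le1$, the mean value theorem gives a point of $J$ where $|u_t'|\le4\kappa$. Therefore
\[
\sup_J|u_t'|\le4\kappa+\tfrac12\big(1+\sup_J|u_t'|\big).
\]
It follows that $|u_t'|\le8\kappa+1$ and $|u_t''|\le\kappa(8\kappa+2)$ on $\mbbr$.

In general, mollify $u,b,\sig$. This increases neither their norms nor $\sup\sig^{-1}$. For fixed $(\tau,\vp)$ the solutions of the mollified equations converge in $L^2$ by Gronwall's lemma, so the functions $u_t$ converge pointwise. A bound on $\|\cdot\|$ passes to pointwise limits by the Arzel\`a--Ascoli theorem.
\end{proof}

The next lemma is the main estimate. It places no restriction on the position of $j$ relative to $k$ and $l$.

\begin{lem}\label{lem:key}
Let $F=u_1(Y_k)u_2(Y_l)$, where $0\le k\le l\le n$ and $\|u_1\|,\|u_2\|\le C$. Then, for $1\le j\le n$,
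\[
\big|E^{j-1}[F\ve_j]\big|\le Rh,\qquad \big|E^{j-1}[F(\ve_j^2-2)]\big|\le R\sqrt h .
\]
\end{lem}

\begin{proof}
For $t\in[t_{j-1},t_j]$ put $\delta(t)=Y(t)-Y_{j-1}$. The bounds on $b,\sig$ and Burkholder's inequality give, for each $K\ge2$,
\begin{equation}\label{incr}
|E^{j-1}\delta(t)|\le Rh,\qquad E^{j-1}|\delta(t)|^K\le Rh^{K/2}.
\end{equation}
We claim that
\begin{equation}\label{onestep}
|E^{j-1}\ve_j|\le Rh,\qquad |E^{j-1}[Z_j\ve_j]|+|E^{j-1}[\ve_j^2-2]|\le R\sqrt h .
\end{equation}
By It\^o's formula,
\[
h\sig^2(Y_{j-1})\,E^{j-1}\ve_j=\int_{t_{j-1}}^{t_j}E^{j-1}\big[2\delta(t)b(Y(t))+\sig^2(Y(t))-\sig^2(Y_{j-1})\big]dt .
\]
The bracket is within $R\delta(t)^2$ of $(2b+(\sig^2)')(Y_{j-1})\,\delta(t)$, so \eqref{incr} gives the first bound. Since $\sig$ is Lipschitz, Burkholder's inequality and \eqref{incr} also give $E^{j-1}|Z_j-h^{-1/2}\D_jw|^K\le Rh^{K/2}$. The second bound follows, because the polynomials $z(z^2-1)$ and $(z^2-1)^2-2$ have mean zero under $N(0,1)$.

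By the Markov property, $E^jF=U\,u(Y_j)$, where
\[
(U,u)=\begin{cases}
(F,\ 1)&\text{if } l<j,\\
(u_1(Y_k),\ P_{t_l-t_j}u_2)&\text{if } k<j\le l,\\
(1,\ P_{t_k-t_j}(u_1P_{t_l-t_k}u_2))&\text{if } j\le k.
\end{cases}
\]
In each case $U$ is bounded and known at time $t_{j-1}$, and $\|u\|\le R$ by Lemma \ref{lem:semi}. Taylor's formula gives
\[
u(Y_j)=u(Y_{j-1})+\sqrt h\,(\sig u')(Y_{j-1})Z_j+\xi,\qquad|\xi|\le RhZ_j^2 .
\]
Multiply by $\ve_j$ or by $\ve_j^2-2$, take $E^{j-1}$, and apply \eqref{onestep} and $E^{j-1}|Z_j|^K\le R$.
\end{proof}

For bounded $\psi$, the first bound in \eqref{onestep} shows that $G_k(\psi)$ is within $Rnh\le R$ of the martingale $\sum_{j\le k}\psi(Y_{j-1})(\ve_j-E^{j-1}\ve_j)$. Hence Burkholder's inequality yields
\begin{equation}\label{G}
E^0|G_k(\psi)|^4\le Rn^2,\qquad k\le n .
\end{equation}
The leading term of the individual score will be
\[
\zeta=\frac1{2\sqrt n}\sum_{j=1}^n\gamma_j\ve_j,\qquad \gamma_j=g(Y_{j-1})-\av g_n .
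\]

\begin{lem}\label{lem:zeta}
We have $E|\zeta|^4\le C$, $|E^0\zeta|\le R/\sqrt n$ and $E[\zeta^{\otimes2}]\to Q_{11,0}$.
\end{lem}

\begin{proof}
By taking linear combinations of coordinates, we may assume that $g$ is scalar. The first claim follows from \eqref{G}, since $2\sqrt n\,\zeta=G_n(g)-\av g_nG_n(1)$.

Each of $\gamma_j$, $\gamma_j\av g_n$ and $\gamma_j^2$ is a linear combination of variables $u_1(Y_k)u_2(Y_l)$ with $u_1,u_2\in\{1,g\}$, and the absolute values of the coefficients sum to at most $4$. So Lemma \ref{lem:key} holds with each of them in place of $F$. The choice $F=\gamma_j$ gives the second claim. For the third, expand the square:
\[
4n\zeta^2-2\sum_j\gamma_j^2=\sum_j\gamma_j^2(\ve_j^2-2)+2\sum_j\gamma_j\ve_j\big\{G_{j-1}(g)-\av g_nG_{j-1}(1)\big\}.
\]
Apply $E^{j-1}$ to the $j$th terms. By Lemma \ref{lem:key} and \eqref{G}, the right-hand side has expectation $O(n\sqrt h+nh\sqrt n)=O(\sqrt n)$. Thus
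\[
E[\zeta^2]=\tfrac12E\big[\av{g^2}_n-\av g_n^2\big]+O(n^{-1/2}),
\]
which tends to $Q_{11,0}$ by path continuity and bounded convergence.
\end{proof}

\subsubsection{The fixed effect}

We record the usual $M$-estimation argument (cf.\ \cite[Chapter 5]{vdV98}) in the form we need.

\begin{lem}\label{lem:M}
Let $D\ni\theta_0$ be a bounded convex domain. Let $\mbby_n$ be continuous random functions on $\overline D$, maximized at $\wh\theta$ with probability tending to one. Suppose that:
\begin{itemize}
\item[(a)] $\sup_D(|\p\mbby_n|+|\p^3\mbby_n|)=O_p(1)$;
\item[(b)] for each $\theta\in\overline D\setminus\{\theta_0\}$, $\mbby_n(\theta)-\mbby_n(\theta_0)$ tends in probability to a negative constant;
\item[(c)] $-\p^2\mbby_n(\theta_0)\cip\Gamma$, a non-random invertible matrix;
\item[(d)] $\D_n:=r_n\p\mbby_n(\theta_0)=O_p(1)$ for some numbers $r_n>0$.
\end{itemize}
Then $r_n(\wh\theta-\theta_0)=\Gamma^{-1}\D_n+o_p(1)$.
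\end{lem}

\begin{proof}
By (a), the Lipschitz constants of $\mbby_n$ are tight. So the limit in (b) is continuous and the convergence is uniform on $\overline D$, which gives $\wh\theta\cip\theta_0$. With probability tending to one, we then have $0=r_n\p\mbby_n(\wh\theta)=\D_n-(\Gamma+o_p(1))\,r_n(\wh\theta-\theta_0)$.
\end{proof}

\noindent\emph{Step 1: The contrast.}
Put $q=n^{-1}\sum_jZ_j^2=1+G_n(1)/n$. By \eqref{G},
\begin{equation}\label{q}
\sum_{i=1}^N(q_i-1)^2=O_p(N/n)=o_p(1).
\end{equation}
In particular, $\min_{i\le N}q_i\ge1/2$ with probability tending to one. Introduce the weighted average
\[
\av\psi_n^*=\frac{\sum_j\psi(Y_{j-1})Z_j^2}{\sum_jZ_j^2}=\frac{\av\psi_n+G_n(\psi)/n}{q},
\]
with $\av\psi_n^*=\av\psi_n$ if $q=0$. For bounded continuous $\psi$, path continuity and \eqref{G} show that both $\av\psi_n$ and $\av\psi_n^*$ tend to $\av\psi_\infty$ in probability.

With $\beta_\eta=\log(S_\eta/S_{\eta_0})$, the definition of $\wh\tau(\eta)$ reads
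\begin{equation}\label{tauhat}
\wh\tau(\eta)=\tau q\,\av{e^{-\beta_\eta}}_n^* .
\end{equation}
When no $q_i$ vanishes, $(nN)^{-1}\{\mbbh_{11}(\eta)-\mbbh_{11}(\eta_0)\}$ therefore equals
\begin{equation}\label{ell}
\mbby_n(\eta):=\frac1N\sum_{i=1}^N\ell_i(\eta),\qquad
\ell(\eta):=-\frac12\big\{\av{\beta_\eta}_n+\log\av{e^{-\beta_\eta}}_n^*\big\}.
\end{equation}
The weights are non-negative, sum to one and do not depend on $\eta$. Since $\beta_\eta$ and its first three $\eta$-derivatives are bounded, $\ell$ and its first three derivatives are bounded by a non-random constant. This proves (a). Moreover,
\begin{align*}
-2\ell(\eta)&\cip\av{\beta_\eta}_\infty+\log\av{e^{-\beta_\eta}}_\infty,\\
-2\p_\eta^2\ell(\eta_0)&=\av{\p_\eta^2\beta_{\eta_0}}_n-\av{\p_\eta^2\beta_{\eta_0}}_n^*+\av{g^{\otimes2}}_n^*-(\av g_n^*)^{\otimes2}
\cip\av{g^{\otimes2}}_\infty-\av g_\infty^{\otimes2}.
\end{align*}
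For $\eta\ne\eta_0$, the first limit is a.s.\ positive by Jensen's inequality and Assumption \ref{A:id}. In both lines the expectations converge by boundedness. An average of $N$ uniformly bounded i.i.d.\ variables is within $O_p(N^{-1/2})$ of its expectation, so (b) and (c) hold with $\Gamma=Q_{11,0}$.

\medskip
\noindent\emph{Step 2: The score.}
Since $\sum_j\gamma_j=0$, we have for $q>0$ the identity
\begin{equation}\label{score}
\sqrt n\,\p_\eta\ell(\eta_0)=\frac{\sqrt n}2\big(\av g_n^*-\av g_n\big)=\frac1{2\sqrt n\,q}\sum_j\gamma_jZ_j^2=\frac\zeta q .
\end{equation}
On $\{\min_iq_i\ge1/2\}$, the Cauchy--Schwarz inequality, Lemma \ref{lem:zeta} and \eqref{q} give
\[
\Big|\frac1{\sqrt N}\sum_i\Big(\frac{\zeta_i}{q_i}-\zeta_i\Big)\Big|
\le2\Big(\frac1N\sum_i|\zeta_i|^2\Big)^{1/2}\Big(\sum_i(q_i-1)^2\Big)^{1/2}=o_p(1).
\]
By Lemma \ref{lem:zeta}, $N^{-1/2}\sum_i\zeta_i$ has mean $O(\sqrt{N/n})$ and bounded variance. Thus (d) holds with $r_n=\sqrt{nN}$, and
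\begin{equation}\label{eta}
\sqrt{nN}(\wh\eta-\eta_0)=Q_{11,0}^{-1}\frac1{\sqrt N}\sum_{i=1}^N\zeta_i+o_p(1)=O_p(1).
\end{equation}
Replacing $\wh\eta$ by $\eta_0$ changes $\wh Q_{11}$ by at most $C|\wh\eta-\eta_0|$. The result is an average of bounded i.i.d.\ variables whose mean tends to $Q_{11,0}$, so $\wh Q_{11}\cip Q_{11,0}$.

\subsubsection{The law of the random effect}

\begin{lem}\label{lem:plug}
Let $D\ni\theta_0$ be a bounded convex domain, and let $e^{\rho(\cdot;\theta)}$, $\theta\in\overline D$, be probability densities with respect to a measure $\nu$ on a convex set $\mcx\subset\mbbr^d$. Assume that no $\theta\ne\theta_0$ gives the same law as $\theta_0$, and that
\[
|\p_\theta^k\p_x^l\rho(x';\theta)|\le W(x)\qquad(0\le k\le3,\ 0\le l\le1,\ x,x'\in\mcx,\ |x'-x|\le1),
\]
where $\sup_\theta\int W^4e^{\rho(\cdot;\theta)}d\nu<\infty$. Let $X_1,X_2,\dots$ be i.i.d.\ with parameter $\theta_0$, put $s_i=\p_\theta\rho(X_i;\theta_0)$, and let $\Gamma=E[s_1^{\otimes2}]$ be invertible. Suppose that $\wh X_1,\dots,\wh X_N\in\mcx$ satisfy
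\begin{equation}\label{gap}
d_n^2:=\sum_{i=1}^N|\wh X_i-X_i|^2\cip0 .
\end{equation}
Then $E[s_1]=0$, and any maximizer $\wh\theta$ of $\sum_i\rho(\wh X_i;\theta)$ satisfies
\[
\sqrt N(\wh\theta-\theta_0)=\Gamma^{-1}\frac1{\sqrt N}\sum_is_i+o_p(1),\qquad
\frac1N\sum_i\{\p_\theta\rho(\wh X_i;\wh\theta)\}^{\otimes2}\cip\Gamma .
\]
\end{lem}

\begin{proof}
On $\{d_n\le1\}$, the Cauchy--Schwarz inequality gives, for $k\le3$,
\[
\sup_\theta\frac1N\sum_i\big|\p_\theta^k\rho(\wh X_i;\theta)-\p_\theta^k\rho(X_i;\theta)\big|
\le\frac{d_n}N\Big(\sum_iW(X_i)^2\Big)^{1/2}=o_p(N^{-1/2}).
\]
So it suffices to check the conditions of Lemma \ref{lem:M} for $N^{-1}\sum_i\rho(X_i;\theta)$, with $r_n=\sqrt N$. Conditions (a) and (b) follow from the law of large numbers and the positivity of the Kullback--Leibler divergence. Since $\sup_\theta\int|\p_\theta^ke^\rho|\,d\nu<\infty$ for $k\le3$, we may integrate Taylor's formula for $e^{\rho(\cdot;\theta_0+u)}$, with the remainder in integral form. This gives
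\[
0=E[s_1]\cdot u+\tfrac12u^\top\big(E[\p_\theta^2\rho(X_1;\theta_0)]+\Gamma\big)u+O(|u|^3).
\]
Hence $E[s_1]=0$ and $-E[\p_\theta^2\rho(X_1;\theta_0)]=\Gamma$, which yield (c) and (d). The last claim follows from the bound $|\p_\theta\rho(\wh X_i;\wh\theta)-s_i|\le CW(X_i)(d_n+|\wh\theta-\theta_0|)$ on $\{d_n\le1\}$.
\end{proof}

Take $X_i=\log\tau_i$, $\wh X_i=\log\wh\tau_i$, $\rho(x;\theta_\tau)=\log f(e^x;\theta_\tau)$ and $\nu(dx)=e^xdx$. Assumption \ref{A:tau} allows $W(x)=Ce^{C|x|}$. Since $|\beta_\eta|\le C|\eta-\eta_0|$, it follows from \eqref{tauhat}, \eqref{q} and \eqref{eta} that
\[
d_n^2\le2\sum_i(\log q_i)^2+CN|\wh\eta-\eta_0|^2=o_p(1).
\]
Lemma \ref{lem:plug} now gives $\wh\mci_{12}\cip\mci_{12}$ and, with $s_i=\p_{\theta_\tau}\log f(\tau_i;\theta_{\tau,0})$,
\begin{equation}\label{theta}
\sqrt N(\wh\theta_\tau-\theta_{\tau,0})=\mci_{12}^{-1}\frac1{\sqrt N}\sum_{i=1}^Ns_i+o_p(1).
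\end{equation}

\subsubsection{The joint limit}

For each $n$, the vectors $(\zeta_i,s_i)$ are i.i.d., and their fourth moments are bounded in $n$. We have $E[s]=0$, and $s$ is known at time $0$. Lemma \ref{lem:zeta} thus gives
\[
\sqrt N\,E[\zeta]\to0,\qquad E[\zeta^{\otimes2}]\to Q_{11,0},\qquad E[\zeta s^\top]=E\big[(E^0\zeta)s^\top\big]\to0 .
\]
By Lyapunov's theorem, $N^{-1/2}\sum_i(\zeta_i,s_i)\cil N(0,\diag(Q_{11,0},\mci_{12}))$. Together with \eqref{eta} and \eqref{theta}, this proves Theorem \ref{thm:diff}. \qed

\subsection{Proof of Theorem \ref{thm:drift}}

We apply Lemma \ref{lem:plug} to $\rho_2$, with $X_i=(M_i,v_i)$ and $\wh X_i=(\wh M_i,\wh v_i)$ in the convex set $\mcx=\{(M,v):M\ge0\}$.

\subsubsection{The likelihood}

Let $\nu$ be the law of $(M,v)$ when the drift in \eqref{sde} is set to zero. If $\vp$ is fixed at $x$, then $b/\sig$ is bounded given $\tau$, and Girsanov's theorem shows that $(M,v)$ has the $\nu$-density $\exp(x\cdot v-\frac12x^\top Mx)$. For $\vp\sim N(\mu,\Sig)$, its density is therefore $e^{\rho_2}$. Identifiability follows from Assumption \ref{A:drift}.

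Let the subscript $r$ select the random-effect coordinates, and put $m=(v-M\mu)_r$ and $V=(\Sig_r^{-1}+M_{rr})^{-1}$. Evaluating the Gaussian integral \eqref{rho2} gives
\[
\rho_2=\mu\cdot v-\tfrac12\mu^\top M\mu+\tfrac12m^\top Vm+\tfrac12\log(\det V/\det\Sig_r).
\]
Here $0<V\le\Sig_r$ and $|\log\det V|\le C(1+|M|)$. Every derivative of $\rho_2$ is a polynomial in the entries of $(M,v,\mu,V,\Sig_r^{-1})$, so we may take $W=C(1+|M|+|v|)^C$. The moment condition on $W$ holds uniformly in $\vt_2$, because $|M|\le C\tau$ and
\[
v=M\vp+\sqrt\tau\int_0^T\frac{a(Y(t))}{c(Y(t);\eta_0)}\,dw(t).
\]

\subsubsection{The plug-in error}

Let $\wh X(\eta)$ be the pair $(\wh M,\wh v)$ computed with $\eta$ in place of $\wh\eta$. We claim that
\begin{equation}\label{three}
E|\wh X(\eta_0)-X|^2\le\frac Cn,\qquad E|\p_\eta\wh X(\eta_0)|^2\le C,\qquad E\sup_\eta|\p_\eta^2\wh X(\eta)|^2\le Cn .
\end{equation}
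For bounded Lipschitz $\psi$, \eqref{incr} and the It\^o isometry give
\[
E^0\big|\av\psi_n-\av\psi_\infty\big|^2+E^0\Big|\sum_j\psi(Y_{j-1})\D_jY-\int_0^T\psi(Y(t))\,dY(t)\Big|^2\le Rh .
\]
Together with $\wh\tau(\eta_0)-\tau=\tau G_n(1)/n$ and \eqref{G}, this proves the first bound. By \eqref{tauhat}, the first two $\eta$-derivatives of $\wh M$ are at most $C\tau q$. The derivative of $\wh v$ at $\eta_0$ is again a sum $\sum_j\psi(Y_{j-1})\D_jY$ of the above type, and its second derivative is everywhere at most $C\sum_j|\D_jY|$. This proves the other two bounds.

Taylor's formula, \eqref{three} and \eqref{eta} now yield
\[
\sum_i|\wh X_i-X_i|^2\le O_p(N/n)+O_p(N)\,|\wh\eta-\eta_0|^2+O_p(nN)\,|\wh\eta-\eta_0|^4=o_p(1),
\]
which is \eqref{gap}. Theorem \ref{thm:drift} follows from Lemma \ref{lem:plug} and the central limit theorem for i.i.d.\ vectors. \qed

\end{document}
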